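\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsthm,amsmath,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rems*}{Remarks}

\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Var}{Var}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A Lower Cheeger Inequality in Simplicial Complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Parzanchevski, Rosenthal and Tessler proved that the spectral gap $\lambda$ of a $d$-complex with a complete skeleton is at most its Cheeger constant $h$, which is defined by partitions of the vertices, and they raised the problem of a converse. We prove that $\lambda\geq K-3d\sqrt{K(K-h)}$, where $K$ is the maximal degree multiplied by $\frac{n}{n-d}$ and $n$ is the number of vertices. This is optimal up to the constant $3$, in every dimension $d\geq2$, throughout the range of $h/K$, and already for complexes of bounded degree. In particular, the value of $h/K$ above which the $(d-1)$-th real homology must vanish is $1-\Theta(1/d^{2})$. The main tool is a Cheeger inequality for graphs all of whose cuts are nearly as dense as the degree allows.
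\end{abstract}

\section{Introduction}

The discrete Cheeger inequalities \cite{Dod84,AM85,Alo86} bound the spectral gap of a graph from both sides in terms of its sparsest cut. Parzanchevski, Rosenthal and Tessler \cite{PRT16} extended the upper bound to simplicial complexes, using partitions of the vertex set and the Laplacian of Eckmann \cite{Eck44}. They also showed that the lower bound does not extend as it stands, and suggested a weaker form of it.

Here we prove a lower bound for their Cheeger constant and show that it has the correct order. In dimension two and above, combinatorial expansion forces a spectral gap, but only beyond a threshold. We locate the distance of this threshold from the trivial maximum up to an absolute constant factor.

\subsection{Combinatorial expansion and the spectral gap}

Let $X$ be a $d$-dimensional complex on a set $V$ of $n$ vertices. We assume throughout that $X$ has a \emph{complete skeleton}, so that every set of at most $d$ vertices is a cell. The \emph{degree} of a $(d-1)$-cell is the number of $d$-cells containing it. The spectral gap $\lambda(X)$ is defined in Section \ref{sec:notation}. It vanishes exactly when $H_{d-1}(X;\R)\neq0$.

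\begin{defn}[\cite{PRT16}]
The \emph{Cheeger constant} of $X$ is
\[
h(X)=\min_{V=\coprod_{i=0}^{d}A_{i}}\frac{n\cdot|F(A_{0},\ldots,A_{d})|}{|A_{0}|\cdots|A_{d}|},
\]
where the blocks $A_i$ are nonempty and $F(A_{0},\ldots,A_{d})$ is the set of $d$-cells meeting all of them.
\end{defn}

Let $k=k(X)$ be the maximal degree of a $(d-1)$-cell, and put
\[
K=K(X)=\frac{n}{n-d}\cdot k .
\]
A partition with $d$ singleton blocks shows that $h(X)\leq K$.

The Cheeger inequality of \cite{PRT16} states that $\lambda(X)\leq h(X)$. In the other direction, the five-vertex M\"obius strip has $\lambda=0<h$, so no power of $h$ bounds $\lambda$ from below. On the basis of numerical experiments, a bound $Ch^{2}-c\leq\lambda$, with $C$ and $c$ depending on $d$ and $k$, was proposed in \cite[\S4.2]{PRT16}. The bound of this shape derived there, from Garland's method \cite{Gar73} and the Cheeger inequality in the links, is never positive.

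Gundert and Szedl\'ak \cite{GS14} later strengthened the upper bound and extended it to arbitrary skeletons. Cheeger-type inequalities for other isoperimetric constants appear in \cite{SKM14,JZ23,Kam23}. The closest result in the converse direction is the Inverse Mixing Lemma of Cohen, Mubayi, Ralli and Tetali \cite{CMRT16}, which builds on that of Bilu and Linial \cite{BL06}. It assumes upper and lower bounds on $|F(A_0,\ldots,A_d)|$ for all disjoint sets, whereas $h$ supplies only a lower bound, and only for partitions. To our knowledge, no nontrivial lower bound on $\lambda$ in terms of $h$ and the degree was known for $d\geq2$. Our main theorem gives one.

\begin{thm}[Cheeger Inequalities]\label{thm:main}
Every $d$-complex $X$ with a complete skeleton satisfies
\[
K-3d\sqrt{K\big(K-h(X)\big)}\;\leq\;\lambda(X)\;\leq\;h(X).
\]
In particular, if $h(X)>\left(1-\frac{1}{9d^{2}}\right)K$ then $H_{d-1}(X;\R)=0$.
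\end{thm}

The right inequality is that of \cite{PRT16}. The left one is proved in Section \ref{sub:main}.

\begin{rems*}$ $
\begin{enumerate}
\item Both inequalities are equalities for the complete complex, where $\lambda=h=K=n$. If the skeleton is not complete then $h=0$, and the left inequality holds trivially.
\item Since $3d\sqrt{K(K-h)}\leq\frac{K}{2}+\frac{9d^{2}}{2}(K-h)$ and $h\geq h^{2}/K$, we obtain
\[
\frac{9d^{2}}{2K}\,h(X)^{2}-\frac{9d^{2}-1}{2}\,K\leq\lambda(X).
\]
The left side decreases in $K$, and $K\leq k+d$, so $K$ may be replaced by $k+d$. This is a bound of the form proposed in \cite{PRT16}. It is positive for the complexes of Theorem \ref{thm:sharp} below, when $\rho$ is small and $\kappa$ is large.
\end{enumerate}
\end{rems*}

\subsection{Sharpness and the vanishing threshold}

Both the square root and the factor $d$ in Theorem \ref{thm:main} are necessary, even when the degrees stay bounded as $n$ grows.

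\begin{thm}[Sharpness]\label{thm:sharp}
Let $d\geq1$, $0<\rho\leq\min\{\frac1d,\frac12\}$ and $\eps=\frac{\rho^{2}}{1-\rho}$. Let $\kappa>25(d+1)^{2}$ and $\eta=5(d+1)\sqrt{\kappa}$. For every large enough $n$ there is a $d$-complex $X$ on $n$ vertices, with a complete skeleton, such that
\[
|K(X)-\kappa|\leq\eta,\qquad h(X)\geq(1-\eps)\kappa-\eta,\qquad\lambda(X)\leq(1-d\rho)\kappa+\eta .
\]
If $\rho=\frac1d$ then moreover $\lambda(X)=0$. For $d=2$ and $\rho=\frac12$, the same holds with $\eps=1-\frac{1}{\sqrt2}$.
\end{thm}

To compare the two theorems, consider the best possible lower bound and the threshold at which it becomes positive:
\[
\Lambda_{d}(\eps)=\inf\left\{\frac{\lambda(X)}{K(X)}\,:\,\frac{h(X)}{K(X)}\geq1-\eps\right\},\qquad
\theta_{d}=\sup\left\{\frac{h(X)}{K(X)}\,:\,\lambda(X)=0\right\}.
\]
Here $X$ ranges over all $d$-complexes with a complete skeleton. We write $x_{+}=\max\{x,0\}$.

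\begin{cor}\label{cor:threshold}
For every $d\geq2$ and $0<\eps\leq1$,
\[
\left(1-3d\sqrt{\eps}\right)_{+}\leq\Lambda_{d}(\eps)\leq\left(1-\sqrt{d(d-1)\eps}\right)_{+},
\qquad
\frac{1}{9d^{2}}\leq1-\theta_{d}\leq\frac{1}{d(d-1)} .
\]
In addition, $\theta_{2}\geq1/\sqrt2$.
\end{cor}

The proofs are in Sections \ref{sub:random} and \ref{sub:sharp}. We do not determine the exact constants (see Section \ref{sec:open}). The construction plants a random real form in the complex. It is a real analogue of the planted $\mathbb{Z}_{2}$-cocycle with which Gundert and Wagner \cite{GW16} separated spectral expansion from coboundary expansion.

\subsection{Graphs with nearly optimal cuts}

We follow \cite{PRT16} in passing from the links to the complex by Garland's method. This requires each link to have a spectral gap above $(1-\frac1d)k$, which the usual Cheeger inequalities do not provide. For example, Montenegro's sharp form \cite[\S4.1]{Mon07} reads $\lambda\geq2k-\sqrt{4k^{2}-h^{2}}$ for $k$-regular graphs, and gives only $(2-\sqrt3)k$ at $h=k$. We need an inequality which becomes tight as $h$ approaches the degree.

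\begin{thm}\label{thm:graph}
Let $\alpha>0$ and $0\leq\eps\leq1$. Let $G=(V,E)$ be a graph on $N\geq2$ vertices, with all degrees at most $\alpha(N-1)$, such that
\[
|E(A,V\setminus A)|\geq(1-\eps)\,\alpha\,|A|\,|V\setminus A|\qquad\text{for all }A\subseteq V.
\]
Then $\lambda(G)\geq\left(1-3\sqrt{\eps}\right)\alpha N$.
\end{thm}

This can be viewed as a one-sided converse to the Expander Mixing Lemma. The hypothesis allows the graph to be bipartite, so the two-sided converse of \cite{BL06} does not apply.

\bigskip

Section \ref{sec:notation} fixes notation, and Section \ref{sec:laplacians} collects the facts we need about Laplacians. The results above are proved in Section \ref{sec:proofs}, and Section \ref{sec:open} describes what remains open.

\section{Notations and definitions}\label{sec:notation}

We write $X^{j}$ for the set of $j$-cells, with $X^{-1}=\{\varnothing\}$. The space $\Omega^{j}$ of \emph{$j$-forms} consists of the real functions on oriented $j$-cells which change sign with the orientation. It carries the inner product $\langle f,g\rangle=\sum_{\sigma\in X^{j}}f(\sigma)g(\sigma)$.

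For $f\in\Omega^{d-1}$ and an oriented $(d-2)$-cell $\tau$, put $f_{\tau}(v)=f([v,\tau])$ for $v\notin\tau$. The boundary operator is $(\partial f)(\tau)=\sum_{v\notin\tau}f_{\tau}(v)$. We have an orthogonal decomposition $\Omega^{d-1}=Z_{d-1}\oplus B^{d-1}$, where $Z_{d-1}=\ker\partial$ and $B^{d-1}=\im\partial^{*}$. These spaces depend only on $V$ and $d$.

For an ordered set $\sigma=[\sigma_{0},\ldots,\sigma_{d}]$ of distinct vertices, write
\[
x_{i}(\sigma)=(-1)^{i}f(\sigma\setminus\sigma_{i}),\qquad x(\sigma)=\big(x_{0}(\sigma),\ldots,x_{d}(\sigma)\big).
\]
Reordering $\sigma$ permutes the entries of $x(\sigma)$ and possibly changes all their signs. For $\sigma=[u,v,\tau]$,
\begin{equation}\label{eq:link-sign}
x_{0}(\sigma)=f_{\tau}(v),\qquad x_{1}(\sigma)=-f_{\tau}(u).
\end{equation}

It is convenient to allow weights $w:\binom{V}{d+1}\to[0,\infty)$, and to identify a complex with the indicator function of its $d$-cells. The \emph{upper Laplacian} $\Delta_{w}^{+}$ is the symmetric operator on $\Omega^{d-1}$ with
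\begin{equation}\label{eq:laplacian}
\langle\Delta_{w}^{+}f,f\rangle=\sum_{\sigma\in\binom{V}{d+1}}w(\sigma)\Big(\sum_{i=0}^{d}x_{i}(\sigma)\Big)^{2}.
\end{equation}
It vanishes on $B^{d-1}$, and the \emph{spectral gap} $\lambda(w)$ is its least eigenvalue on $Z_{d-1}$. The degrees, their maximum $k(w)$, and the Cheeger constant $h(w)$ are defined as before, with cells counted by weight.

The \emph{link} $\lk\tau$ of $\tau\in X^{d-2}$ is the graph on $V\setminus\tau$ in which $u$ and $v$ are adjacent if $\tau\cup\{u,v\}\in X^{d}$. For $d=1$, the link of $\varnothing$ is $X$ itself.

\subsection{The defect of a pair}

For a function $\varphi$ of mean zero on a finite probability space, put
\[
\Pi(\varphi)=\max(\varphi)\cdot\max(-\varphi)\geq0 .
\]

\begin{defn}
Let $y,y'$ be identically distributed random variables whose law has finite support $\Sigma$. The pair $(y,y')$ has \emph{defect at most $\eps$} if
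\begin{equation}\label{eq:defect}
\E\big[\varphi(y)\varphi(y')\big]\leq\eps\,\Pi(\varphi)\qquad\text{for all }\varphi:\Sigma\to\R\text{ with }\E\varphi(y)=0 .
\end{equation}
\end{defn}

This condition is equivalent to
\begin{equation}\label{eq:fractional}
\E\big[g(y)(1-g(y'))\big]\geq(1-\eps)\,\E g(y)\cdot\E\big[1-g(y)\big]\qquad\text{for all }g:\Sigma\to[0,1].
\end{equation}
Indeed, with $a=\E g(y)$ and $\varphi=g-a$, inequality \eqref{eq:fractional} reads $\E[\varphi(y)\varphi(y')]\leq\eps a(1-a)$. We have $\Pi(\varphi)\leq a(1-a)$, with equality when $g$ attains both $0$ and $1$. Every nonzero function of mean zero is a positive multiple of $g-a$ for such a $g$.

\section{Properties of the Laplacians}\label{sec:laplacians}

We use two facts from \cite[Proposition 3.2 and \S4.1]{PRT16}.

\begin{lem}[\cite{PRT16}]\label{lem:prt}$ $
\begin{enumerate}
\item The orthogonal projection onto $B^{d-1}$ is $\frac1n\partial^{*}\partial$.
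\item For each partition $A_{0},\ldots,A_{d}$ of $V$ into nonempty sets there is $f\in Z_{d-1}$ with $\|f\|^{2}=n\prod_i|A_{i}|$, such that $|\sum_{i}x_{i}(\sigma)|$ equals $n$ if $\sigma$ meets every block, and equals $0$ otherwise.
\end{enumerate}
\end{lem}

\begin{lem}\label{lem:continuity}
For any weights $w$ and $w'$, each of $|k(w)-k(w')|$, $|h(w)-h(w')|$ and $|\lambda(w)-\lambda(w')|$ is at most $\|\Delta_{w}^{+}-\Delta_{w'}^{+}\|$.
\end{lem}

\begin{proof}
Each of the three quantities is a maximum or a minimum of Rayleigh quotients of $\Delta_{w}^{+}$, over a set of forms which does not depend on $w$. For $k$ take the forms supported on a single cell, for $h$ the forms of Lemma \ref{lem:prt}(2), and for $\lambda$ all of $Z_{d-1}\setminus\{0\}$.
\end{proof}

The next lemma is Garland's bound, in the form used in \cite[\S4.2]{PRT16}. We include the short proof.

\begin{lem}[\cite{Gar73}]\label{lem:garland}
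$\lambda(X)\geq d\cdot\min_{\tau\in X^{d-2}}\lambda(\lk\tau)-(d-1)k$.
\end{lem}

\begin{proof}
Sum the identity $(\sum_i x_{i})^{2}=\sum_{i<j}(x_{i}+x_{j})^{2}-(d-1)\sum_i x_{i}^{2}$ over the $d$-cells. By \eqref{eq:link-sign}, this gives
\[
\langle\Delta_{X}^{+}f,f\rangle=\sum_{\tau\in X^{d-2}}\langle\Delta_{\lk\tau}^{+}f_{\tau},f_{\tau}\rangle-(d-1)\sum_{\sigma\in X^{d-1}}\deg(\sigma)f(\sigma)^{2}.
\]
If $f\in Z_{d-1}$ then every $f_{\tau}$ sums to zero. The lemma follows since $\sum_{\tau}\|f_{\tau}\|^{2}=d\|f\|^{2}$.
\end{proof}

To pass from weights to complexes of bounded degree, we use the following strengthening of the theorem of Marcus, Spielman and Srivastava \cite{MSS15}.

\begin{thm}[Kyng, Luh and Song \cite{KLS20}]\label{thm:kls}
Let $\xi_{i}$ be finitely many independent real random variables with finite supports, and let $b_{i}$ be vectors in a finite-dimensional inner product space. There are values $e_{i}$ in the support of $\xi_{i}$ such that
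\[
\Big\|\sum_{i}(\E\xi_{i}-e_{i})\,b_{i}b_{i}^{*}\Big\|\leq4\,\Big\|\sum_{i}\Var(\xi_{i})\,(b_{i}b_{i}^{*})^{2}\Big\|^{1/2}.
\]
\end{thm}

\begin{cor}\label{cor:sparsify}
If $0\leq w\leq1$, there is a complex $X$ with a complete skeleton, all of whose $d$-cells lie in the support of $w$, such that $\|\Delta_{X}^{+}-\Delta_{w}^{+}\|\leq4(d+1)\sqrt{k(w)}$.
\end{cor}

\begin{proof}
By \eqref{eq:laplacian}, $\Delta_{w}^{+}=\sum_{\sigma}w(\sigma)b_{\sigma}b_{\sigma}^{*}$ with $\|b_{\sigma}\|^{2}=d+1$, and by Cauchy--Schwarz $\|\Delta_{w}^{+}\|\leq(d+1)k(w)$. Let $\xi_{\sigma}\in\{0,1\}$ have mean $w(\sigma)$. Then $0\preceq\sum_\sigma\Var(\xi_{\sigma})(b_{\sigma}b_{\sigma}^{*})^{2}\preceq(d+1)\Delta_{w}^{+}$, and we apply Theorem \ref{thm:kls}.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

\subsection{The inequality for graphs}

In this subsection $V$ carries the uniform probability measure, and $(f,g)=\E[fg]$.

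\begin{prop}\label{prop:key}
Let $P$ be a symmetric stochastic matrix indexed by $V$, and suppose that $(P\varphi,\varphi)\leq\eps\,\Pi(\varphi)$ for every $\varphi$ of mean zero. Then $(Pf,f)\leq3\sqrt{\eps}\,(f,f)$ for every $f$ of mean zero.
\end{prop}

The hypothesis says little about a function with a long tail. We therefore apply it to reweighted pieces of $f$, each made of the level sets in one window of sizes, and average over the windows.

\begin{proof}
We may assume that $f\neq0$ and $0<\eps<\frac19$, since $\|P\|\leq1$ and the case $\eps=0$ follows by taking a limit. Write $\eps=3\delta^{2}$, so that $0<\delta<\frac13$.

\medskip\noindent\emph{Level sets.}
Index each nonempty proper set of the form $A=\{f>t\}$ by the ratio $r=|A|/|V\setminus A|$, and call it $A_{r}$. These sets increase with $r$. Let $\psi_{r}$ equal $1$ on $A_{r}$ and $-r$ elsewhere. Then $\psi_r$ has mean zero, and
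\[
f=\sum_{r}c_{r}\psi_{r}\qquad\text{with all }c_{r}>0 .
\]
If $\varphi$ has mean zero, then $(\psi_{r},\varphi)$ is $r$ times the average of $\varphi$ on $A_{r}$. Hence $(\psi_{r},\psi_{s})=\min\{r,s\}$. Put $m(r,s)=(\psi_{r},P\psi_{s})$, which is symmetric in $r$ and $s$. Since $P\psi_{s}$ has mean zero and takes values in $[-s,1]$,
\begin{equation}\label{eq:trivial}
-rs\leq m(r,s)\leq r .
\end{equation}
For coefficients $a_{r}\geq0$, the function $\sum a_{r}\psi_{r}$ has maximum $\sum a_{r}$ and minimum $-\sum ra_{r}$. The hypothesis therefore gives
\begin{equation}\label{eq:copositive}
\sum_{r,s}a_{r}a_{s}\,m(r,s)\leq\sum_{r,s}a_{r}a_{s}\,S(r,s),\qquad\text{where } S(r,s)=\tfrac32\delta^{2}(r+s).
\end{equation}
For the function $s\psi_{r}+2r\psi_{s}$ this reads $s^{2}m(r,r)+4rs\,m(r,s)+4r^{2}m(s,s)\leq9\delta^{2}rs(s+2r)$. Bounding the diagonal terms from below by \eqref{eq:trivial}, we get
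\begin{equation}\label{eq:two-level}
m(r,s)\leq\tfrac54rs+\tfrac94\delta^{2}s+\tfrac92\delta^{2}r .
\end{equation}

\medskip\noindent\emph{Windows.}
For $\delta\leq t\leq1/\delta$, let $\gamma_{t}(r)=1+\delta\max\{r,1/r\}$ if $\delta t\leq r\leq t/\delta$, and $\gamma_{t}(r)=0$ otherwise. Put
\[
\Gamma(r,s)=\int_{\delta}^{1/\delta}\gamma_{t}(r)\gamma_{t}(s)\,\frac{dt}{(1+t)^{2}} .
\]
The substitution $t\mapsto1/t$ shows that $\Gamma(1/s,1/r)=\Gamma(r,s)$. For $r\leq s$, the integrand is nonzero exactly when $\delta\max\{1,s\}\leq t\leq\min\{1,r\}/\delta$. Using $\int_{a}^{b}(1+t)^{-2}dt=\frac{b-a}{(1+a)(1+b)}$ we find
\begin{equation}\label{eq:Gamma}
\Gamma(r,s)=\begin{cases}
\left(1-\delta^{2}s/r\right)_{+} & r\leq1\leq s,\\[4pt]
\left(1-\delta^{2}/r\right)_{+}\dfrac{1+\delta/s}{1+\delta} & r\leq s\leq1 .
\end{cases}
\end{equation}
Apply \eqref{eq:copositive} to $a_{r}=c_{r}\gamma_{t}(r)$ and integrate. This gives $\sum c_{r}c_{s}\Gamma\cdot(S-m)\geq0$, and so
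\begin{equation}\label{eq:T}
(Pf,f)=\sum_{r,s}c_{r}c_{s}\,m(r,s)\leq\sum_{r,s}c_{r}c_{s}\,T(r,s),\qquad\text{where } T=m+\Gamma\cdot(S-m).
\end{equation}

\medskip\noindent\emph{A pointwise bound.}
We claim that for $r\leq s$,
\begin{equation}\label{eq:pointwise}
T(r,s)\leq U(r,s):=\min\left\{\tfrac{25}{24}r,\ \tfrac72\delta^{2}s\right\}+\tfrac72\delta^{2}r+\tfrac43\delta r .
\end{equation}
We shall use that for all real $y$,
\[
y+\tfrac32y(1-y)\leq\tfrac{25}{24}\qquad\text{and}\qquad(1-y)(1+3y)\leq\tfrac43 .
\]

Suppose first that $r\leq1\leq s$, and put $y=\min\{1,\delta^{2}s/r\}$. Then $\Gamma=1-y$, $\;yr\leq\delta^{2}s$, and $(1-y)\delta^{2}s=(1-y)yr$. By \eqref{eq:trivial},
\[
T=ym+(1-y)S\leq yr+\tfrac32(1-y)\delta^{2}s+\tfrac32\delta^{2}r\leq\min\left\{\tfrac{25}{24}r,\ \tfrac52\delta^{2}s\right\}+\tfrac32\delta^{2}r\leq U .
\]

Suppose next that $r\leq s\leq1$, and put $y=\min\{1,\delta^{2}/r\}$. Now $yr\leq\delta^{2}$ and $(1-y)\delta^{2}=(1-y)yr$. By \eqref{eq:Gamma}, $\Gamma=(1-y)(1+u)$ with $0\leq u\leq\frac{\delta}{(1+\delta)s}$. Thus $T=T_{1}+T_{2}$, where
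\[
T_{1}=ym+(1-y)S,\qquad T_{2}=(1-y)\,u\,(S-m).
\]
From $m\leq r$ and $s\leq1$ we get
\[
T_{1}\leq yr+\tfrac32(1-y)\delta^{2}+\tfrac32\delta^{2}r\leq\tfrac{25}{24}r+\tfrac32\delta^{2}r .
\]
From \eqref{eq:two-level} and $S\leq\frac94\delta^{2}s+\frac92\delta^{2}r$ we get
\[
T_{1}\leq\tfrac54yrs+\tfrac94\delta^{2}s+\tfrac92\delta^{2}r\leq\tfrac72\delta^{2}s+\tfrac92\delta^{2}r .
\]
Hence $T_{1}\leq\min\{\frac{25}{24}r,\frac72\delta^{2}s\}+\frac92\delta^{2}r$. Moreover $S-m\leq s(r+3\delta^{2})$ by \eqref{eq:trivial}, so that
\[
T_{2}\leq\frac{\delta}{1+\delta}(1-y)(r+3\delta^{2})=\frac{\delta}{1+\delta}(1-y)(1+3y)\,r\leq\frac{4\delta r}{3(1+\delta)}\leq\left(\tfrac43\delta-\delta^{2}\right)r,
\]
where the last step uses $\delta\leq\frac13$. Adding the bounds on $T_1$ and $T_2$ gives \eqref{eq:pointwise}.

Finally, suppose that $1\leq r\leq s$. The set $V\setminus A_{r}$ is a level set of $-f$, with index $1/r$ and associated function $-\psi_{r}/r$. Passing from $f$ and $(r,s)$ to $-f$ and $(1/s,1/r)$ leaves $\Gamma$ unchanged and divides each of $m$, $S$ and $U$ by $rs$. So this case follows from the previous one, applied to $-f$.

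\medskip\noindent\emph{Summation.}
Let $\Phi(t)=\sum_{r\geq t}c_{r}$. Then $\int_{0}^{\infty}\Phi^{2}=\sum c_{r}c_{s}\min\{r,s\}=(f,f)$. For $a,b>0$, Cauchy--Schwarz gives
\[
\sum_{r,s}c_{r}c_{s}\min\{ar,bs\}=\int_{0}^{\infty}\Phi(t/a)\,\Phi(t/b)\,dt\leq\sqrt{ab}\,(f,f).
\]
Take $a=\frac{25}{24}$ and $b=\frac72\delta^{2}<a$. Since $T$ is symmetric, \eqref{eq:pointwise} says that for all $r$ and $s$,
\[
T(r,s)\leq\min\{ar,bs\}+\min\{as,br\}+\tfrac43\delta\min\{r,s\}.
\]
By \eqref{eq:T},
\[
\frac{(Pf,f)}{(f,f)}\leq\left(2\sqrt{\tfrac{175}{48}}+\tfrac43\right)\delta<5.16\,\delta<3\sqrt3\,\delta=3\sqrt{\eps}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:graph}]
Let $P=I-\frac{1}{\alpha N}\Delta_{G}^{+}$. By the degree bound, $P$ is a symmetric stochastic matrix with $P_{vv}\geq\frac1N$. For every $A\subseteq V$,
\[
\sum_{u\in A,\ v\notin A}P_{uv}\geq\frac{1-\eps}{N}\,|A|\,|V\setminus A| .
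\]
Given $g:V\to[0,1]$, put each $v$ in $A$ independently with probability $g(v)$. Taking expectations,
\[
\sum_{u\neq v}P_{uv}\,g(u)(1-g(v))\geq\frac{1-\eps}{N}\sum_{u\neq v}g(u)(1-g(v)).
\]
Since $P_{vv}\geq\frac1N$, the terms with $u=v$ may be added to both sides. The result is \eqref{eq:fractional} for the pair $(y,y')$ with law $\mathrm{Prob}(y=u,\,y'=v)=P_{uv}/N$. Hence \eqref{eq:defect} holds, and this is the hypothesis of Proposition \ref{prop:key}. We conclude that $1-\frac{\lambda(G)}{\alpha N}\leq3\sqrt{\eps}$.
\end{proof}

\subsection{The lower Cheeger inequality}\label{sub:main}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $\alpha=\frac{k}{n-d}$ and $\eps=1-\frac{h(X)}{K}$, so that $K=\alpha n$. For $\tau\in X^{d-2}$, the graph $\lk\tau$ has $N=n-d+1$ vertices and degrees at most $k=\alpha(N-1)$. A cut $(A,B)$ of $\lk\tau$, together with the $d-1$ vertices of $\tau$ as singletons, is a partition of $V$. The $d$-cells meeting all its blocks correspond to the edges of the cut. Therefore the cut has at least
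\[
\frac{h(X)}{n}|A||B|=(1-\eps)\,\alpha\,|A||B|
\]
edges, and Theorem \ref{thm:graph} gives $\lambda(\lk\tau)\geq(1-3\sqrt{\eps})\alpha N$. Since $dN-(d-1)(n-d)=n$, Lemma \ref{lem:garland} yields
\[
\lambda(X)\geq\alpha n-3d\sqrt{\eps}\,\alpha N\geq K-3dK\sqrt{\eps}.\qedhere
\]
\end{proof}

\subsection{Random complexes with a planted form}\label{sub:random}

\begin{defn}
An \emph{$(\eps,\rho)$-pattern} is a random vector $(x_{0},\ldots,x_{d})\in\R^{d+1}$, taking finitely many values, such that
\begin{enumerate}
\item its law is invariant under permuting the coordinates and under $x\mapsto-x$;
\item $\E x_{0}^{2}>0$ and $\E[x_{0}x_{1}]=-\rho\,\E x_{0}^{2}$;
\item the pair $(-x_{1},x_{0})$ has defect at most $\eps$.
\end{enumerate}
\end{defn}

For such a pattern,
\begin{equation}\label{eq:energy}
\E\Big(\sum_i x_{i}\Big)^{2}=(d+1)(1-d\rho)\,\E x_{0}^{2}.
\end{equation}

\begin{prop}\label{prop:planted}
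Fix an $(\eps,\rho)$-pattern with $0\leq\eps\leq1$. There are a constant $M$ and weights $0\leq w_{n}\leq M$ on $n$ vertices such that, as $n\to\infty$,
\[
k(w_{n})=(1+o(1))n,\qquad h(w_{n})\geq(1-\eps-o(1))n,\qquad\lambda(w_{n})\leq(1-d\rho+o(1))n .
\]
If $\rho=\frac1d$ then $\lambda(w_{n})=0$ for all large $n$.
\end{prop}

\begin{proof}
Let $\nu$ be the law of the pattern, and let $\mu$ be the law of $x_{0}$, with support $\Sigma$. Choose $f\in\Omega^{d-1}$ with independent values of law $\mu$, one for each $(d-1)$-cell. As $\mu$ is symmetric, the choice of orientations plays no role. Define
\[
w(\sigma)=\frac{\nu(x(\sigma))}{\prod_{i=0}^{d}\mu(x_{i}(\sigma))}.
\]
By the invariance of $\nu$, this does not depend on the ordering of $\sigma$. It is bounded by a constant $M$. The entries of $x(\sigma)$ are independent with law $\mu$, and weighting by $w(\sigma)$ turns their joint law into $\nu$. In particular $w(\sigma)$ has mean $1$, also when conditioned on the value of $f$ on one face of $\sigma$. By \eqref{eq:link-sign},
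\begin{equation}\label{eq:conditional}
\E\big[w(\tau\cup\{u,v\})\,\big|\,f_{\tau}(u)=a,\ f_{\tau}(v)=b\big]=\frac{\mathrm{Prob}_{\nu}(-x_{1}=a,\ x_{0}=b)}{\mu(a)\mu(b)} .
\end{equation}

We use McDiarmid's inequality \cite{McD89}: if $Y$ is a function of independent variables, and changing the $i$-th one changes $Y$ by at most $c_{i}$, then $\mathrm{Prob}(|Y-\E Y|\geq t)\leq2\exp(-2t^{2}/\sum c_{i}^{2})$. Fix $0<\xi<\frac12$. Below, $c$ denotes positive constants depending on $d$, $\nu$ and $\xi$, and a.a.s.\ means with probability tending to $1$.

\medskip\noindent\emph{Degrees.}
Given the value of $f$ on a $(d-1)$-cell, the weights of the $n-d$ sets containing it are independent with mean $1$. By a union bound, a.a.s.\ all degrees are $(1+o(1))n$.

\medskip\noindent\emph{The spectral gap.}
A.a.s.\ $\|f\|^{2}=(1+o(1))\binom nd\E x_{0}^{2}$. Also $\E\|\partial f\|^{2}=d\binom nd\E x_{0}^{2}$. By Lemma \ref{lem:prt}(1) and Markov's inequality, the projection $z$ of $f$ onto $Z_{d-1}$ a.a.s.\ satisfies
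\[
\|z\|^{2}=\|f\|^{2}-\tfrac1n\|\partial f\|^{2}=(1+o(1))\tbinom nd\,\E x_{0}^{2}.
\]
By \eqref{eq:laplacian} and \eqref{eq:energy}, the quantity $\langle\Delta_{w}^{+}z,z\rangle=\langle\Delta_{w}^{+}f,f\rangle$ has mean $(n-d)\binom nd(1-d\rho)\E x_{0}^{2}$. Each value of $f$ affects it by $O(n)$, so a.a.s.\ it is within $o(n^{d+1})$ of its mean. This gives the bound on $\lambda(w)$. If $\rho=\frac1d$, then $\sum x_{i}=0$ on the support of $\nu$ by \eqref{eq:energy}. In that case $\langle\Delta_{w}^{+}z,z\rangle=0$, and $\lambda(w)=0$.

\medskip\noindent\emph{Cuts in links.}
For a $(d-2)$-cell $\tau$ and disjoint $A,B\subseteq V\setminus\tau$, put $w_{\tau}(A,B)=\sum_{u\in A,\,v\in B}w(\tau\cup\{u,v\})$. We show that a.a.s.
\begin{equation}\label{eq:link-cuts}
w_{\tau}(A,B)\geq(1-\eps-5\xi)|A||B|\qquad\text{for all }\tau\text{ and all partitions }V\setminus\tau=A\sqcup B .
\end{equation}
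Fix $\tau$ and let $N=n-d+1$. With probability at least $1-e^{-cn}$, the function $f_{\tau}$ takes each value $a\in\Sigma$ between $(1-\xi)\mu(a)N$ and $(1+\xi)\mu(a)N$ times. Condition on such an $f_{\tau}$.

Given a partition $(A,B)$, let $g(a)$ be the proportion of $f_{\tau}^{-1}(a)$ which lies in $A$. Then $|A|\leq(1+\xi)N\,\E g(x_0)$ and $|B|\leq(1+\xi)N\,\E[1-g(x_0)]$. By \eqref{eq:conditional} and \eqref{eq:fractional}, the conditional mean of $w_{\tau}(A,B)$ is at least
\[
(1-\xi)^{2}N^{2}\,\E\big[g(-x_{1})(1-g(x_{0}))\big]\geq\Big(\frac{1-\xi}{1+\xi}\Big)^{2}(1-\eps)|A||B|\geq(1-\eps-4\xi)|A||B| .
\]
Every face of $\tau\cup\{u,v\}$ which does not contain $\tau$ contains both $u$ and $v$. Hence the $|A||B|$ summands are conditionally independent. If $j=\min\{|A|,|B|\}\geq1$, a deviation of $\xi|A||B|$ has probability at most $2e^{-cjn}$. There are at most $2n^{j}$ partitions with this $j$, and at most $n^{d-1}$ cells $\tau$, so \eqref{eq:link-cuts} follows by a union bound. For $d=1$ this is already the required bound on $h(w)$, so assume now that $d\geq2$.

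\medskip\noindent\emph{Three large sets.}
Let $\omega$ be a set of $d-2$ vertices, and let $A,B,C\subseteq V\setminus\omega$ be disjoint sets, each of size at least $\frac{\xi n}{d+1}$. The sum
\[
Y=\sum_{(u,v,v')\in A\times B\times C}w(\omega\cup\{u,v,v'\})
\]
has mean $|A||B||C|$. It depends on $O(n^{2})$ faces containing $\omega$, each with effect $O(n)$, and on $O(n^{3})$ other faces, each with effect $O(1)$. Therefore
\begin{equation}\label{eq:three}
Y\geq(1-\xi)|A||B||C|
\end{equation}
with probability at least $1-2e^{-cn^{2}}$. There are at most $4^{n}n^{d}$ choices of $\omega,A,B,C$, so a.a.s.\ \eqref{eq:three} holds for all of them.

\medskip\noindent\emph{General partitions.}
Assume \eqref{eq:link-cuts} and \eqref{eq:three}, and take a partition of $V$ with $|A_{0}|\leq\ldots\leq|A_{d}|$. Let $W$ be the total weight of the $(d+1)$-sets meeting every block.

If $|A_{d-2}|\geq\xi|A_{d}|$, the three largest blocks have size at least $\frac{\xi n}{d+1}$. Summing \eqref{eq:three} over $\omega\in A_{0}\times\cdots\times A_{d-3}$ (with $\omega=\varnothing$ if $d=2$) gives $W\geq(1-\xi)\prod|A_{i}|$.

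Otherwise, take $\tau\in A_{0}\times\cdots\times A_{d-2}$ and let $B=V\setminus(\tau\cup A_{d-1})$. Then $A_d\subseteq B$ and $|B\setminus A_{d}|\leq d\xi|A_{d}|$. By \eqref{eq:link-cuts},
\[
w_{\tau}(A_{d-1},A_{d})\geq w_{\tau}(A_{d-1},B)-dM\xi\,|A_{d-1}||A_{d}|\geq\big(1-\eps-(5+dM)\xi\big)|A_{d-1}||A_{d}| .
\]
Summing over $\tau$ gives $W\geq(1-\eps-(5+dM)\xi)\prod|A_{i}|$.

Thus a.a.s.\ $h(w)\geq(1-\eps-(5+dM)\xi)n$. As $\xi$ is arbitrary, the proposition follows.
\end{proof}

\subsection{Sharpness}\label{sub:sharp}

It remains to find patterns with small defect.

\begin{lem}\label{lem:patterns}$ $
\begin{enumerate}
\item For $0<\rho\leq\min\{\frac1d,\frac12\}$ there is a $\big(\frac{\rho^{2}}{1-\rho},\rho\big)$-pattern.
\item For $d=2$ there is a $\big(1-\frac{1}{\sqrt2},\frac12\big)$-pattern.
\end{enumerate}
\end{lem}

\begin{proof}
All signs and permutations below are chosen uniformly.

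(1) With probability $\frac{(d+1)\rho}{1+\rho}\leq1$, let $x$ be a permutation of $\pm(1,-\rho,\ldots,-\rho)$. Otherwise let $x=\pm(\rho,\ldots,\rho)$. The pair $(-x_{1},x_{0})$ equals $\pm(1,\rho)$, $\pm(\rho,1)$ or $\pm(\rho,-\rho)$, with probabilities $\frac{\rho}{1+\rho}$, $\frac{\rho}{1+\rho}$ and $\frac{1-\rho}{1+\rho}$ respectively. Hence $\E x_{0}^{2}=\rho$ and $\E[x_{0}x_{1}]=-\rho^{2}$.

A function of mean zero has the form $\varphi(\pm1)=e\pm a$, $\;\varphi(\pm\rho)=-\rho e\pm b$ for some reals $a,b,e$. Then
\begin{align*}
\E\big[\varphi(-x_{1})\varphi(x_{0})\big]&=\frac{2\rho ab-(1-\rho)b^{2}}{1+\rho}-\rho^{2}e^{2}\\
&\leq\frac{\rho^{2}a^{2}}{1-\rho^{2}}-\rho^{2}e^{2}=\frac{\rho^{2}}{1-\rho^{2}}\big((a^{2}-e^{2})+\rho^{2}e^{2}\big).
\end{align*}
Now $a^{2}-e^{2}=-\varphi(1)\varphi(-1)\leq\Pi(\varphi)$. Also $\rho e^{2}\leq\Pi(\varphi)$, because $e$ and $-\rho e$ both lie between $\min\varphi$ and $\max\varphi$. So the expectation is at most $\frac{\rho^{2}(1+\rho)}{1-\rho^{2}}\Pi(\varphi)=\frac{\rho^{2}}{1-\rho}\Pi(\varphi)$.

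(2) Let $p=2-\sqrt2$. With probability $\frac{3p}{2}<1$, let $x$ be a permutation of $(1,-1,0)$. Otherwise let $x=0$. The pair $(-x_{1},x_{0})$ equals each of $\pm(1,1)$, $\pm(1,0)$ and $\pm(0,1)$ with probability $\frac p2$, and equals $(0,0)$ otherwise. Hence $\E x_{0}^{2}=p$ and $\E[x_{0}x_{1}]=-\frac p2$.

A function of mean zero has the form $\varphi(\pm1)=e\pm a$, $\;\varphi(0)=-\frac{p}{1-p}e=-\sqrt2\,e$. Since $(2+\sqrt2)p=2$,
\[
\E\big[\varphi(-x_{1})\varphi(x_{0})\big]=\tfrac p2(a^{2}+e^{2})-\sqrt2\,pe^{2}+(2-3p)e^{2}=\tfrac p2(a^{2}-e^{2})\leq\tfrac p2\,\Pi(\varphi).
\]
Finally, $\frac p2=1-\frac{1}{\sqrt2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Apply Proposition \ref{prop:planted} to the appropriate pattern from Lemma \ref{lem:patterns}, and put $w=\frac{\kappa}{n}w_{n}$. For large $n$ we have $w\leq1$ and
\[
k(w)=\kappa+o(1),\qquad h(w)\geq(1-\eps)\kappa-o(1),\qquad\lambda(w)\leq(1-d\rho)\kappa+o(1).
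\]
Corollary \ref{cor:sparsify} gives a complex $X$ with $\|\Delta_{X}^{+}-\Delta_{w}^{+}\|\leq4(d+1)\sqrt{\kappa}+o(1)$. The three inequalities follow from Lemma \ref{lem:continuity}, since $K(X)=k(X)+o(1)$. As $\kappa>\eta$, the complex has dimension $d$.

If $\rho=\frac1d$, some nonzero $z\in Z_{d-1}$ has $\langle\Delta_{w}^{+}z,z\rangle=0$. The $d$-cells of $X$ lie in the support of $w$, so $\langle\Delta_{X}^{+}z,z\rangle=0$ by \eqref{eq:laplacian}. Thus $\lambda(X)=0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:threshold}]
The lower bounds on $\Lambda_{d}(\eps)$ and $1-\theta_{d}$ follow from Theorem \ref{thm:main}.

As $\rho$ ranges over $(0,\frac1d]$, the value $\eps'=\frac{\rho^{2}}{1-\rho}$ ranges over $(0,\frac{1}{d(d-1)}]$, and
\[
d\rho=d\sqrt{(1-\rho)\eps'}\geq\sqrt{d(d-1)\eps'}.
\]
Letting $\kappa\to\infty$ in Theorem \ref{thm:sharp} shows that $\Lambda_{d}(\eps)\leq1-\sqrt{d(d-1)\eps'}$ whenever $\eps'<\eps$. The upper bound on $\Lambda_d(\eps)$ follows by letting $\eps'$ increase to $\min\{\eps,\frac{1}{d(d-1)}\}$. The case $\rho=\frac1d$ of Theorem \ref{thm:sharp}, again with $\kappa\to\infty$, gives the remaining bounds on $\theta_{d}$ and $\theta_{2}$.
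\end{proof}

\section{Open questions}\label{sec:open}

\paragraph{The exact constant.}
For large $d$, the coefficients of $\sqrt{\eps}$ in the two bounds on $\Lambda_{d}(\eps)$ differ by a factor tending to $3$. We have not closed this gap.

\medskip\noindent\textbf{Question:} Does $d^{2}(1-\theta_{d})$ converge? By Corollary \ref{cor:threshold}, all its limit points lie in $[\frac19,1]$.

\paragraph{Dimension two.}
Our results give $\frac{1}{\sqrt2}\leq\theta_{2}\leq\frac{35}{36}$. The proof of the upper bound uses only partitions with a singleton block, and we expect the lower bound to be closer to the truth.

\medskip\noindent\textbf{Question:} Does $h(X)>K/\sqrt2$ imply $H_{1}(X;\R)=0$ for every $2$-complex with a complete skeleton?

\begin{thebibliography}{CMRT16}

\bibitem[Alo86]{Alo86} N.~Alon, \emph{Eigenvalues and expanders}, Combinatorica \textbf{6} (1986), 83--96.

\bibitem[AM85]{AM85} N.~Alon and V.~D.~Milman, \emph{$\lambda_1$, isoperimetric inequalities for graphs, and superconcentrators}, J. Combin. Theory Ser. B \textbf{38} (1985), 73--88.

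\bibitem[BL06]{BL06} Y.~Bilu and N.~Linial, \emph{Lifts, discrepancy and nearly optimal spectral gap}, Combinatorica \textbf{26} (2006), 495--519.

\bibitem[CMRT16]{CMRT16} E.~Cohen, D.~Mubayi, P.~Ralli and P.~Tetali, \emph{Inverse expander mixing for hypergraphs}, Electron. J. Combin. \textbf{23} (2016); arXiv:1407.2285.

\bibitem[Dod84]{Dod84} J.~Dodziuk, \emph{Difference equations, isoperimetric inequality and transience of certain random walks}, Trans. Amer. Math. Soc. \textbf{284} (1984), 787--794.

\bibitem[Eck44]{Eck44} B.~Eckmann, \emph{Harmonische Funktionen und Randwertaufgaben in einem Komplex}, Comment. Math. Helv. \textbf{17} (1944), 240--255.

\bibitem[Gar73]{Gar73} H.~Garland, \emph{$p$-adic curvature and the cohomology of discrete subgroups of $p$-adic groups}, Ann. of Math. \textbf{97} (1973), 375--423.

\bibitem[GS14]{GS14} A.~Gundert and M.~Szedl\'ak, \emph{Higher dimensional discrete Cheeger inequalities}, arXiv:1401.2290.

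\bibitem[GW16]{GW16} A.~Gundert and U.~Wagner, \emph{On eigenvalues of random complexes}, Israel J. Math. \textbf{216} (2016), 545--582.

\bibitem[JZ23]{JZ23} J.~Jost and D.~Zhang, \emph{Cheeger inequalities on simplicial complexes}, arXiv:2302.01069.

\bibitem[Kam23]{Kam23} S.~Kamei, \emph{Cheeger type inequalities for high dimensional simplicial complexes}, arXiv:2309.11785.

\bibitem[KLS20]{KLS20} R.~Kyng, K.~Luh and Z.~Song, \emph{Four deviations suffice for rank 1 matrices}, Adv. Math. \textbf{375} (2020); arXiv:1901.06731.

\bibitem[McD89]{McD89} C.~McDiarmid, \emph{On the method of bounded differences}, Surveys in Combinatorics, 1989, Cambridge Univ. Press, 148--188.

\bibitem[Mon07]{Mon07} R.~Montenegro, \emph{Sharp edge, vertex, and mixed Cheeger type inequalities for finite Markov kernels}, Electron. Commun. Probab. \textbf{12} (2007); arXiv:math/0606167.

\bibitem[MSS15]{MSS15} A.~W.~Marcus, D.~A.~Spielman and N.~Srivastava, \emph{Interlacing families II: Mixed characteristic polynomials and the Kadison--Singer problem}, Ann. of Math. \textbf{182} (2015), 327--350.

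\bibitem[PRT16]{PRT16} O.~Parzanchevski, R.~Rosenthal and R.~J.~Tessler, \emph{Isoperimetric inequalities in simplicial complexes}, Combinatorica \textbf{36} (2016), 195--227. Numbering follows arXiv:1207.0638.

\bibitem[SKM14]{SKM14} J.~Steenbergen, C.~Klivans and S.~Mukherjee, \emph{A Cheeger-type inequality on simplicial complexes}, Adv. in Appl. Math. \textbf{56} (2014), 56--77.

\end{thebibliography}

\end{document}
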